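\documentclass[10pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Nonsingular holomorphic flows on uniruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic vector field without zeros on a compact K\"ahler manifold always comes from the Albanese torus. We show that no statement of this kind survives, even on uniruled manifolds, when the vector field takes values in a line bundle. In every dimension $n\geq 3$ we construct a simply connected uniruled projective manifold with a nonsingular foliation by curves whose very general leaf is Zariski dense. For even $n$ almost every leaf is dense. For $n=3$ the canonical bundle of the foliation is nef and big, its canonical ring is not finitely generated, and the base of the ruling has no nonsingular foliation on any birational model. We also obtain nonsingular foliations of general type, with Zariski dense leaves, on manifolds birational to $C\times\PP^{2k}$, for every curve $C$ of genus at least two and every $k\geq 1$.
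\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By a \emph{nonsingular flow} on a complex manifold $X$ we mean a holomorphic foliation $\F$ by curves without singular points, that is, a line subbundle $T\F\subset TX$. If $K_\F$ denotes the dual of $T\F$, the flow is given by a nowhere vanishing section of $TX\otimes K_\F$. The subject of this article is the existence of such flows on manifolds covered by rational curves.

When $K_\F$ is trivial the flow is an ordinary vector field. The work of Carrell and Lieberman \cite{CL}, Fujiki \cite{Fuj} and Lieberman \cite{Lie} on this case was completed by Amor\'os, Manjar\'in and Nicolau as follows.

\begin{theorem}[\cite{CL}, \cite{AMN}]\label{thm:AMN}
Let $v$ be a holomorphic vector field without zeros on a compact K\"ahler manifold $X$. Then $v$ projects to a nonzero vector field on the Albanese torus, and an arbitrarily small deformation of $X$ is a suspension over a torus.
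\end{theorem}

In particular $\pi_1(X)$ is infinite, and $v$ is everywhere transverse to the fibres of the Albanese map. On surfaces, much of this rigidity persists for arbitrary $K_\F$. Brunella's classification \cite{Bru} shows that the only nonsingular flows on simply connected projective surfaces are the rulings of Hirzebruch surfaces. It also shows that a nonsingular flow on a uniruled surface is a ruling, a suspension over a curve, or a turbulent foliation of an elliptic ruled surface. None of these is \emph{of general type}, by which we mean that $K_\F$ is big. In higher dimension the guiding problem is the following one.

\begin{conjecture}[Touzet, cf.\ {\cite[Conjecture 1.2]{Dru}}]\label{conj:touzet}
The leaves of a nonsingular foliation on a rationally connected projective manifold are algebraic.
\end{conjecture}

Druel \cite{Dru} proved it for weak Fano manifolds; see \cite{Fig} and \cite{FMST} for later work. In view of Theorem~\ref{thm:AMN} and of the surface case, one might expect the conjecture to be an instance of a more general principle: a flow with transcendental leaves on a uniruled manifold should be accounted for by the fundamental group, or by a flow on the base of the maximal rationally connected fibration. Our main result is that both forms of this principle are false.

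\begin{theorem}\label{thm:main}
For every $n\geq 3$ there is a simply connected uniruled projective manifold $X$ of dimension $n$ with a nonsingular flow $\F$ that has no nonconstant rational first integral. It can be chosen with the following additional properties.
\begin{enumerate}[\rm (i)]
\item If $n=3$, then $K_\F$ is nef and big, and the ring $\bigoplus_{k\geq 0}H^0(X,K_\F^{\otimes k})$ is not finitely generated. There is a morphism $X\to B$ with general fibre $\PP^1$ onto a smooth surface with $p_g(B)>0$. The flow does not project to $B$, and no smooth projective surface birational to $B$ has a nonsingular flow.
\item If $n$ is even, then almost every leaf of $\F$ is dense in $X$. The bundle $K_\F$ is nef, and $H^0(X,K_\F^{\otimes k})=0$ for all $k\geq 1$.
\end{enumerate}
\end{theorem}

By a theorem of Bonnet \cite{Bon}, the absence of rational first integrals means that a very general leaf is Zariski dense.

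Part (i) also bears on the minimal model program for foliations. McQuillan \cite{McQ} discovered that the canonical ring of a foliated surface of general type need not be finitely generated. For a relatively minimal foliation this happens exactly when there is an elliptic Gorenstein leaf, a configuration of invariant rational curves passing through singular points. Cascini and Spicer ask for a similar characterization in higher dimension \cite[Theorem 5.11 and Question 5.12]{CS}. Our threefold has neither singular points nor invariant rational curves, so no characterization in those terms is possible.

Our second result shows that, in every odd dimension, nonsingular flows of general type exist on manifolds that miss rational connectedness by a single dimension.

\begin{theorem}\label{thm:curve}
Let $C$ be a smooth projective curve of genus at least two and let $k\geq 1$. There are a rational projective manifold $M$ of dimension $2k$ and a smooth subvariety $W\subset C\times M$ of codimension two such that the blow-up $X$ of $C\times M$ along $W$ has a nonsingular flow $\F$ with these properties:
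\begin{enumerate}[\rm (i)]
\item $K_\F$ is big and globally generated;
\item $\F$ has no nonconstant rational first integral;
\item $\F$ is tangent to the fibres of $X\to C$ along a divisor.
\end{enumerate}
\end{theorem}

All our flows are Hamiltonian. The closest earlier examples are the characteristic foliations of smooth hypersurfaces in projective symplectic manifolds, whose leaves were shown to be transcendental in the general type case by Hwang and Viehweg \cite{HV}. These hypersurfaces can be simply connected. However they satisfy $K_\F=K_X$, so they are uniruled only when the leaves are rational. To separate $K_\F$ from $K_X$ we let the symplectic form have poles. This normally creates zeros of the Hamiltonian field, and we describe two situations in which it does not.

In Section~\ref{sec:products} the polar divisor of each factor of a product of surfaces is contracted by the linear system. In Section~\ref{sec:conformal} the ambient space is a cotangent bundle, and at infinity the flow becomes the null geodesic flow of a holomorphic conformal structure. The decisive observation is that the second construction descends to quotients by reflections without acquiring singular points, because the normal direction to a mirror is never null. Arithmetic groups generated by reflections then give simply connected examples.

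Several ingredients are classical. Holomorphic conformal structures and their null geodesics are studied in \cite{KO} and \cite{LeB}. The ergodic arguments of Section~\ref{sec:dynamics} follow Mok's treatment of characteristic bundles \cite{Mok}. The finiteness of the fundamental group of a Shimura surface divided by an involution exchanging the two factors of the bidisc is due to D\v{z}ambi\'c and Roulleau \cite{DR}.

We do not settle Conjecture~\ref{conj:touzet}: none of the manifolds in the two theorems is shown to be rationally connected. Section~\ref{sec:RC} states what our construction would need in order to produce a counterexample.

Projective bundles parametrize lines throughout.

\section{Hamiltonian flows and quotients by involutions}\label{sec:general}

A holomorphic bivector $\pi$ on a complex manifold $P$ defines a skew map $\pi\colon T^*P\to TP$. We write $\{f,g\}=dg(\pi(df))$.

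\begin{lemma}\label{lem:ham}
Let $s$ be a section of a line bundle $L$ on $P$ and put $X=\{s=0\}$. If the section $\pi(ds)$ of $(TP\otimes L)|_X$ has no zeros, then $X$ is smooth and $\pi(ds)$ defines a nonsingular flow on $X$ with canonical bundle $L|_X$.
\end{lemma}

\begin{proof}
Along $X$ the differential $ds$ is a well defined section of $T^*P\otimes L$. It has no zeros, so $X$ is smooth. By skew symmetry $ds(\pi(ds))=0$, so $\pi(ds)$ is tangent to $X$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $Y$ be a projective manifold with a nonsingular flow $\F$, and let $\sigma\neq\mathrm{id}$ be an involution preserving $\F$. Assume that $\sigma$ acts trivially on $T_y\F$ at each fixed point $y$. Let $\beta\colon\hat Y\to Y$ be the blow-up of the fixed locus and $p\colon \hat Y\to X=\hat Y/\sigma$ the quotient map. Then $X$ is a projective manifold, the induced foliation $\F_X$ is a nonsingular flow, and $p^*K_{\F_X}\cong\beta^*K_\F$.
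\end{lemma}

\begin{proof}
The fixed locus of $\sigma$ on $\hat Y$ is a divisor, so $X$ is smooth. Let $y\in Y$ be a fixed point and $v$ a generator of $T\F$ near $y$. The field $v+\sigma_*v$ is invariant and, by hypothesis, nonzero at $y$. Choose a $\sigma$-invariant transversal $T$ through $y$. The flow of $v+\sigma_*v$ identifies a neighbourhood of $y$ with $\Delta\times T$, where $\Delta$ is a disc, the leaves are the discs $\Delta\times\{t\}$, and $\sigma$ acts on $T$ only.

Over this neighbourhood $\hat Y=\Delta\times\hat T$ and $X=\Delta\times(\hat T/\sigma)$. Hence the induced foliations of $\hat Y$ and of $X$ are nonsingular, and both $d\beta$ and $dp$ are isomorphisms between their tangent lines.
\end{proof}

\section{Flows on hypersurfaces in products of surfaces}\label{sec:products}

\begin{definition}
An \emph{admissible surface} $(S,\pi,H)$ consists of a smooth projective surface $S$, a nonzero holomorphic bivector $\pi$ whose zero set is a smooth connected curve $D$, and a big and globally generated line bundle $H$ that is trivial on $D$. The bivector may vanish along $D$ with multiplicity.
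\end{definition}

\begin{example}[Rational surfaces]\label{ex:rational}
Blow up $\PP^2$ at the twelve points in which a smooth cubic meets a quartic transversally, and let $D$ be the strict transform of the cubic. As $D$ is anticanonical, there is a bivector $\pi$ with divisor $D$. The bundle $H$ defined by the strict transform of the quartic is globally generated and trivial on $D$, and $H^2=4$. Its sections vanishing on $D$ are the products of the cubic with linear forms. The triple $(S,\pi,H^{\otimes d})$ is admissible for every $d\geq 1$.
\end{example}

\begin{example}[Cotangent bundles of curves]\label{ex:cone}
Let $C$ have genus $g\geq 2$ and let $R=\PP(K_C\oplus\OO_C)$, with homogeneous fibre coordinates $[\xi:\eta]$. The canonical bivector of $T^*C=\{\eta\neq0\}$ extends to $R$ and vanishes to order two along $D=\{\eta=0\}$. Let $H$ be the line bundle of the divisor $\{\xi=0\}$. Its space of sections is $\C\,\xi\oplus H^0(C,K_C)\,\eta$. Thus $H$ is globally generated and trivial on $D$, and $H^2=2g-2$.
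\end{example}

\begin{proposition}\label{prop:products}
Let $(S_j,\pi_j,H_j)$, for $0\leq j\leq k$ with $k\geq 1$, be admissible surfaces. Put $\pi=\sum\pi_j$ and $L=H_0\boxtimes\dots\boxtimes H_k$. If $s$ is a general section of $L$, then $X=\{s=0\}$ is a connected manifold and $\pi(ds)$ is a nonsingular flow on $X$ with $K_\F=L|_X$. This bundle is big and globally generated.
\end{proposition}

\begin{proof}
For $J\subset\{0,\dots,k\}$ put
$$
U_J=\prod_{j\in J}(S_j\setminus D_j),\qquad M_J=U_J\times\prod_{j\notin J}D_j .
$$
The sets $M_J$ cover $\prod S_j$. Since $D_j$ is compact and connected and $H_j|_{D_j}$ is trivial, $s|_{M_J}$ is the pull-back of a section $s_J$ on $U_J$. As $s$ varies, the $s_J$ form a linear system without base points. By Bertini's theorem, for general $s$ we have $ds_J\neq 0$ at each zero of each $s_J$. For $J=\emptyset$ this says that $X$ does not meet $M_\emptyset$.

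At a point of $M_J$ the bivector $\pi$ is a nondegenerate element of $\bigwedge^2TU_J$. Therefore $\pi(ds)=\pi(ds_J)\neq 0$ on $X\cap M_J$, and Lemma~\ref{lem:ham} applies. Finally $L$ is big and globally generated, so $X$ is connected and $L|_X$ is big.
\end{proof}

From now on $S_0=R$ is the surface of Example~\ref{ex:cone} and $S_1,\dots,S_k$ are copies of the surface of Example~\ref{ex:rational}. We take $H_j=H$ for $0<j<k$ and $H_k=H^{\otimes d}$.

\begin{proposition}\label{prop:nointegral}
If $d$ is large and $s$ is general, the flow of Proposition~\ref{prop:products} has no nonconstant rational first integral.
\end{proposition}

\begin{proof}
We expand a first integral along a family of compact leaves. Put $P=\prod_{j<k}S_j$ and $Z=\prod_{j<k}D_j$. For $j<k$ choose a section $e_j$ of $H_j$ without zeros on $D_j$. Let $A_j$ be the space of rational functions $t/e_j$, where $t\in H^0(S_j,H_j)$ vanishes on $D_j$. Let $a_1,\dots,a_r$ be the union of bases of $A_0,\dots,A_{k-1}$. Near $Z\times S_k$ the equation of $X$ is
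\begin{equation}\label{eq:F}
\tau_0+\sum_{i=1}^r a_i\tau_i+\sum_l b_l\tau'_l=0 .
\end{equation}
Here $\tau_i$ and $\tau'_l$ are general sections of $H_k$, and each $b_l$ is a product of at least two of the $a_i$.

The curve $\Sigma=\{\tau_0=0\}\subset S_k$ is smooth, connected and disjoint from $D_k$. The section $v_0=\pi_k(d\tau_0)$ identifies $H_k|_\Sigma$ with $K_\Sigma$. Thus there are holomorphic $1$-forms $\alpha_i$ on $\Sigma$ with $\alpha_i(v_0)=\tau_i$. We take $d$ so large that $h^0(S_k,H_k)>r$. Then $\alpha_1,\dots,\alpha_r$ are linearly independent. After trivializing $H_k$ at the generic point of $\Sigma$, the flow is spanned by the Hamiltonian field $v$ of the left hand side of \eqref{eq:F}.

The preimage of $Z$ in $X$ is $Z\times\Sigma$, and $X\to P$ is a submersion along it. Let $u_j$ be a local equation of $D_j$. Let $\nu$ be the monomial valuation of $\C(X)$, centred at the generic point of $Z\times\Sigma$, for which
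$$
\nu(u_0)=1,\qquad \nu(u_j)=2\quad(0<j<k).
$$
Let $N=\prod_{j<k}N_j$, where $N_j$ is the total space of the normal bundle of $D_j$. The initial form $\ini f$ of a nonzero $f\in\C(X)$ is a weighted homogeneous rational function on $N\times\Sigma$. Every nonzero weighted homogeneous rational function on $N$ is the initial form of an element of $\C(P)$.

In local coordinates $(u_j,x)$ on $S_j$ we have $\pi_j=\varepsilon u_j^{m_j}\partial_{u_j}\wedge\partial_x$, where $\varepsilon$ is a unit, $m_0=2$, and $m_j=1$ otherwise. Thus $\nu(u_j^{m_j})=2$ in all cases. For $a_i=u_jc\in A_j$ we obtain
$$
\{a_i,\cdot\}=\varepsilon u_j^{m_j}\bigl(c\,\partial_x-c_x\,u_j\partial_{u_j}+u_jc_{u_j}\partial_x\bigr).
$$
This derivation of $\C(P)$ raises $\nu$ by at least two. Its part of degree two is the vector field $\delta_i=\varepsilon u_j^{m_j}(c\,\partial_x-c_xu_j\partial_{u_j})$ on $N_j$, where $\varepsilon$ and $c$ are now restricted to $D_j$. In both examples $A_j$ has two elements whose coefficients $c|_{D_j}$ have nonconstant ratio. Hence $\delta_1,\dots,\delta_r$ span the tangent space of $N$ at a general point. By the Leibniz rule, $\{b_l,\cdot\}$ raises $\nu$ by at least three. We deduce the following two facts.
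\begin{enumerate}[(a)]
\item For nonzero $g\in\C(P)$ one has $\nu(vg)\geq\nu(g)+2$, and the part of $vg$ of degree $\nu(g)+2$ is $\sum_{i=1}^r\tau_i\,\delta_i(\ini g)$.
\item For nonzero $f\in\C(X)$ one has $\nu(vf)\geq\nu(f)$, and the part of $vf$ of degree $\nu(f)$ is $v_0(\ini f)$.
\end{enumerate}
Indeed, (b) follows from (a) applied to the $u_j$, because $v$ restricts to $v_0$ on $Z\times\Sigma$.

Suppose that $f$ is nonconstant and $vf=0$. Subtracting a constant, we may assume that $\ini f$ is nonconstant. Put $e=\nu(f)$. By (b) we have $v_0(\ini f)=0$, so $\ini f\in\C(N)$. Choose $g\in\C(P)$ with $\nu(f-g)>e$. By (a), the function $v(f-g)=-vg$ has order at least $e+2$. If $\nu(f-g)=e+1$, then (b) gives $\ini(f-g)\in\C(N)$, and we can correct $g$. So we may assume that $\nu(f-g)\geq e+2$.

Let $\varphi$ be the part of $f-g$ of degree $e+2$, possibly zero. By (a) and (b),
$$
v_0\varphi=-\sum_{i=1}^r\tau_i\,\delta_i(\ini f).
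$$
For a general $y\in N$, this says that the holomorphic form $\sum_i\delta_i(\ini f)(y)\,\alpha_i$ is the differential of a rational function on $\Sigma$. It is therefore zero. As the $\alpha_i$ are independent, $\delta_i(\ini f)=0$ for all $i$. Hence $\ini f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Put $M=S_1\times\dots\times S_k$ and $L_M=H_1\boxtimes\dots\boxtimes H_k$. A general section of $L$ has the form $s=\xi t_0-\eta t_1$, where $t_0\in H^0(M,L_M)$ and $t_1\in H^0(C\times M,K_C\boxtimes L_M)$ are general. By Bertini's theorem, $t_0$ and $t_1$ cut out transversally a smooth subvariety $W$ of codimension two. The hypersurface $X\subset R\times M$ is the blow-up of $C\times M$ along $W$.

Properties (i) and (ii) are Propositions~\ref{prop:products} and~\ref{prop:nointegral}. Along the divisor $X\cap\{\eta=0\}$ the bivector $\pi_0$ vanishes, which gives (iii).
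\end{proof}

\section{Flows attached to holomorphic conformal structures}\label{sec:conformal}

\begin{definition}\label{def:mirror}
A \emph{conformal manifold with a mirror} is a projective manifold $\tilde B$ of dimension $m\geq2$ together with
\begin{enumerate}[(i)]
\item a line bundle $\Lambda$ and an everywhere nondegenerate holomorphic quadratic form $q\colon T^*\tilde B\to\Lambda$;
\item an involution $\sigma$ of $(\tilde B,\Lambda,q)$ whose fixed locus in $\tilde B$ is a divisor, along which $\sigma$ acts trivially on the fibres of $\Lambda$.
\end{enumerate}
The quotient $B=\tilde B/\sigma$ is then a projective manifold.
\end{definition}

We attach to these data the bundle of null quadrics and a $\PP^1$-bundle over it:
$$
Y=\{q(\xi)=0\}\subset\PP(T^*\tilde B),\qquad Y'=\PP(\OO_Y(-1)\oplus\OO_Y).
$$
If $V$ is a $\sigma$-invariant section of $\Lambda$ that vanishes transversally, we also put
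$$
Y_V=\{q(\xi)=V\eta^2\}\subset\PP(T^*\tilde B\oplus\OO).
$$
The dimensions of $Y$, $Y'$ and $Y_V$ are $2m-2$, $2m-1$ and $2m-1$, and $Y$ is the divisor $\{\eta=0\}$ of $Y_V$.

\begin{proposition}\label{prop:conformal}
The varieties $Y$, $Y'$ and $Y_V$ are smooth, and they carry $\sigma$-invariant nonsingular flows such that $\sigma$ acts trivially on $T\F$ at every fixed point. On $Y$ and on $Y_V$ one has $K_\F=\OO(1)\otimes\Lambda$, and the flow of $Y_V$ restricts to that of $Y$. If $\Lambda$ is ample, the flow of $Y_V$ is of general type.
\end{proposition}

\begin{proof}
Consider the section $h=q(\xi)-V\eta^2$ of $\Lambda$ over $T^*\tilde B\times\C$, and the canonical bivector of $T^*\tilde B$. Along $\{h=0\}$ the $\Lambda$-valued Hamiltonian field
\begin{equation}\label{eq:v}
v=\sum_i\Bigl(\frac{\partial h}{\partial\xi_i}\frac{\partial}{\partial x_i}-\frac{\partial h}{\partial x_i}\frac{\partial}{\partial\xi_i}\Bigr)
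\end{equation}
is well defined. It is $\sigma$-invariant, annihilates $h$ and $\eta$, and is homogeneous of degree one in $(\xi,\eta)$. So it descends to a vector field on $Y_V$ with values in $\OO(1)\otimes\Lambda$, tangent to $Y$.

Where $\xi\neq0$, the nondegeneracy of $q$ gives $\partial h/\partial\xi\neq 0$. There $Y_V$ and $Y$ are smooth, and the field has nonzero projection to $\tilde B$. Where $\xi=0$ we use the chart $\eta=1$. At such a point $V=0$, so $dV\neq 0$. Hence $Y_V$ is smooth and the field equals $\sum_i(\partial V/\partial x_i)\,\partial/\partial\xi_i\neq 0$. This gives the flows on $Y_V$ and on $Y$. The second is defined without reference to $V$.

The cone $\{q=0,\ \xi\neq0\}$ is the complement of the zero section in $\OO_Y(-1)$. If $\rho$ is a local fibre coordinate on this bundle, homogeneity gives $v=\rho\,(w+a\rho\,\partial_\rho)$. Here $w$ is a local generator of the flow of $Y$ and $a$ is a local holomorphic function on $Y$. The field $w+a\rho\,\partial_\rho$ extends without zeros across $\rho=0$ and $\rho=\infty$. This defines the flow on $Y'$, and its tangent bundle projects isomorphically onto that of the flow on $Y$.

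Now let $b\in\tilde B$ be a fixed point of $\sigma$. Write $T_b^*\tilde B=T^+\oplus T^-$ for the eigenspace decomposition, where $\dim T^-=1$. As $\sigma$ is trivial on $\Lambda_b$, the two eigenspaces are $q$-orthogonal. Hence $q$ does not vanish on $T^-$. The fixed locus of $\sigma$ in $\PP(T_b^*\tilde B\oplus\C)$ is the union of $\PP(T^+\oplus\C)$ and the point $\PP(T^-)$, and we have just seen that this point is not on the quadric. Therefore $\sigma$ acts trivially on $T\F=\OO(-1)\otimes\Lambda^{-1}$ at all fixed points of $Y_V$ and of $Y$. The same follows for $Y'$ by projection.

Finally, if $\Lambda$ is ample then $\OO(1)\otimes\Lambda^{\otimes k}$ is ample on $Y_V$ for large $k$. Since
$$
K_\F^{\otimes k}=\bigl(\OO(1)\otimes\Lambda^{\otimes k}\bigr)\otimes\OO\bigl((k-1)Y\bigr),
$$
the bundle $K_\F$ is big.
\end{proof}

We denote by $X_V$ the manifold obtained from $Y_V$ by Lemma~\ref{lem:quotient}. For $m\geq 3$ we denote by $X_0$ and $X'_0$ those obtained from $Y$ and $Y'$.

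\begin{corollary}\label{cor:descent}
Each of $X_V$, $X_0$ and $X_0'$ is a uniruled projective manifold with a nonsingular flow. It maps onto $B$ with rationally connected general fibre, and its fundamental group is isomorphic to $\pi_1(B)$.
\end{corollary}

\begin{proof}
The general fibre over $B$ is a smooth quadric of positive dimension or a $\PP^1$-bundle over one. A surjective morphism of projective manifolds with rationally connected general fibre induces an isomorphism of fundamental groups \cite[Theorem 5.2]{Kol}.
\end{proof}

\begin{example}[Symmetric squares]
Let $C$ have genus two and put $\tilde B=C\times C$, $\Lambda=K_C\boxtimes K_C$ and $q=\xi_1\xi_2$. Let $\sigma$ exchange the factors. The invariant sections $\alpha\boxtimes\alpha$, with $\alpha\in H^0(C,K_C)$, have no common zero, so a general invariant $V$ vanishes transversally. Then $X_V$ is a threefold with a nonsingular flow of general type that maps onto the Jacobian of $C$ with general fibre $\PP^1$. Thus such flows occur even over a torus, the base that appears in Theorem~\ref{thm:AMN}.
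\end{example}

\section{Arithmetic groups generated by reflections}\label{sec:groups}

Fix $m\geq 2$. On $E=\mathbb R^{m+2}$ consider the quadratic form
$$
Q=y_1^2+y_2^2-(1+\sqrt2)(y_3^2+\dots+y_{m+1}^2)-\sqrt2\,y_{m+2}^2 ,
$$
with associated bilinear form $(\ ,\ )$. It has signature $(2,m)$, and its Galois conjugate is definite. Let $G$ be the identity component of $O(Q)$. Its symmetric space $\mathcal D$ is one of the two components of
$$
\{[z]\in\PP(E\otimes\C)\ :\ (z,z)=0,\ (z,\bar z)>0\}.
$$
Let $\lambda$ be the tautological line bundle on $\mathcal D$. Then $T^*\mathcal D=\lambda\otimes(\lambda^\perp/\lambda)$, and
$$
q(z\otimes w)=(w,w)\,z^{\otimes2}
$$
is a nondegenerate quadratic form with values in $\Lambda=\lambda^{\otimes 2}$. It is preserved by every element of $O(Q)$ that preserves $\mathcal D$.

A reflection preserves $\mathcal D$ exactly when its root $r$ satisfies $(r,r)<0$. Its fixed locus is then the divisor $\{(z,r)=0\}$, along which it acts trivially on $\lambda$. The formula $K_{\mathcal D}=\lambda^{\otimes m}\otimes\det(\lambda^\perp/\lambda)$ gives a $G$-equivariant isomorphism $K_{\mathcal D}\cong\lambda^{\otimes m}$, under which the two actions of a reflection differ by a sign. In particular $\Lambda$ is ample on every smooth compact quotient of $\mathcal D$ by a torsion-free lattice of $G$.

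Let $\sigma$ be the reflection that changes the sign of $y_{m+2}$.

\begin{proposition}\label{prop:lattice}
There is an irreducible cocompact torsion-free lattice $\Gamma\subset G$, normalized by $\sigma$, such that $\tilde B=\Gamma\backslash\mathcal D$ is a conformal manifold with a mirror and $B=\tilde B/\sigma$ is simply connected. If $m=2$, one can require in addition that $p_g(B)>0$ and that $\Lambda$ has a $\sigma$-invariant section $V$ vanishing transversally.
\end{proposition}

\begin{proof}
For $j\geq 1$, let $\Gamma_j$ be the group of matrices in $G$ with entries in $\mathbb Z[\sqrt2]$ that are congruent to the identity modulo $3^j$. Since the conjugate form is definite, $\Gamma_j$ is a cocompact lattice \cite{BHC}. It is torsion-free by Minkowski's lemma. It is irreducible because $SO(Q)$ is almost simple over $\mathbb Q(\sqrt2)$. For $m=2$ this holds because the discriminant $\sqrt2(1+\sqrt2)$ is not a square in that field.

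The reflection $\sigma$ normalizes $\Gamma_j$. Put $\Gamma_j'=\Gamma_j\cup\Gamma_j\sigma$, and let $\gamma\neq 1$ be an element of $\Gamma_j'$ with a fixed point in $\mathcal D$. It has finite order, so $\gamma\in\Gamma_j\sigma$ and $\gamma^2=1$. The dimensions of the eigenspaces of an integral involution can be read modulo $3$, and $\gamma\equiv\sigma$ modulo $3$. Hence $\gamma$ is a reflection.

Let $\Gamma'$ be the normal subgroup of $\Gamma_j'$ generated by the reflections it contains, and put $\Gamma=\Gamma'\cap\Gamma_j$. Then $\Gamma'=\Gamma\cup\Gamma\sigma$. The group $\Gamma$ contains the commutators of $\sigma$ with $\Gamma_j$. These are not all trivial, because $\Gamma_j$ is Zariski dense in $G$. So $\Gamma$ is an infinite normal subgroup of an irreducible lattice in a semisimple group of real rank two. By Margulis' normal subgroup theorem \cite[Chapter IV]{Mar}, it has finite index in $\Gamma_j$.

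Since all nontrivial elements of $\Gamma'$ with fixed points are reflections, $\tilde B$ satisfies Definition~\ref{def:mirror}. By Armstrong's theorem \cite{Arm}, the fundamental group of $B=\Gamma'\backslash\mathcal D$ is the quotient of $\Gamma'$ by the subgroup generated by the elements with fixed points. It is therefore trivial.

Now let $m=2$. Yeung \cite{Yeu} proved that the canonical bundle becomes very ample high enough in any tower of finite normal coverings, with trivial intersection of the fundamental groups, of a compact Hermitian locally symmetric manifold of noncompact type. So we may choose $j$ such that $\Lambda\cong K$ is very ample on $\Gamma_j\backslash\mathcal D$.

Given a point $b$ of this surface, choose a section $t$ of $\Lambda$ with $t(b)\neq0$, and with $t(\sigma b)=0$ if $\sigma b\neq b$. Then $t+\sigma^*t$ does not vanish at $b$; when $\sigma b=b$ this uses that $\sigma$ is trivial on $\Lambda_b$. So the invariant sections have no base point, and a general one vanishes transversally. Let $V$ be its pull-back to the \'etale covering $\tilde B$.

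When $\sigma b\neq b$, the section $t-\sigma^*t$ is nonzero and anti-invariant. It corresponds to a $\sigma$-invariant holomorphic $2$-form. The pull-back of this form to $\tilde B$ descends to $B$, so $p_g(B)>0$.
\end{proof}

\section{Dynamics of the null geodesic flow}\label{sec:dynamics}

In this section $\Gamma$ is any irreducible cocompact torsion-free lattice in $G$ for which $\tilde B=\Gamma\backslash\mathcal D$ is a conformal manifold with a mirror induced by a reflection. Let $\mathcal C\subset T^*\mathcal D$ be the cone of nonzero null covectors, foliated by the field \eqref{eq:v}. It is connected if $m\geq 3$. If $m=2$ it has two components, exchanged by the reflection, and it is enough to treat one of them.

Choose a subspace $E_0\subset E$ of signature $(2,2)$. The identity component of its orthogonal group is the product of two commuting subgroups $G_1$ and $G_2$, each isomorphic to $SL_2(\mathbb R)$. They act on the two factors of
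$$
\mathcal D_0=\mathcal D\cap\PP(E_0\otimes\C)\cong\HH\times\HH .
$$
In the coordinates $(x_1,x_2)$ of $\HH\times\HH$, the form $q$ of $\mathcal D_0$ is $\xi_1\xi_2$ up to a unit.

We identify $T^*\mathcal D_0$ with the fixed locus in $T^*\mathcal D$ of the isometry $\mathrm{id}_{E_0}\oplus(-\mathrm{id}_{E_0^\perp})$. The field \eqref{eq:v} is invariant under this isometry. So it is tangent to $T^*\mathcal D_0$ and restricts to the corresponding field of $\mathcal D_0$. Let $\xi_0$ be the covector $dx_2$ at $o=(i,i)$. Along the leaf through $\xi_0$ only $x_1$ varies. Hence this leaf is $G_1\xi_0$, and the leaf through $g\xi_0$ is $gG_1\xi_0$.

The stabilizer $SO(2)\times SO(m)$ of $o$ is transitive on the null covectors of given length in the component under consideration. The same is true of null tangent vectors. Thus $G\xi_0$ is a real hypersurface of $\mathcal C$, and it projects onto a component of $Y$.

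We shall use Moore's theorem \cite{Moo}: since $\Gamma$ is irreducible, every closed noncompact subgroup of $G$ acts ergodically on $\Gamma\backslash G$.

\begin{proposition}\label{prop:dynamics}
Almost every leaf of the flow on $Y$ is dense in its connected component. The flows on the components of $Y$ and $Y'$, and the flow on $Y_V$, have no nonconstant rational first integral.
\end{proposition}

\begin{proof}
By ergodicity almost every $G_1$-orbit is dense in $\Gamma\backslash G$. This gives the first assertion. It also gives a leaf of $\Gamma\backslash\mathcal C$ that is dense in the real hypersurface $\Gamma\backslash G\xi_0$. A meromorphic first integral takes a single value on this leaf, away from its poles. By continuity it does so on a nonempty open subset of the real hypersurface. Hence every meromorphic first integral on $\Gamma\backslash\mathcal C$ is locally constant. This settles the cases of $Y$ and $Y'$.

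Let $f\neq 0$ be a rational first integral on $Y_V$, and let $k$ be its order along a component of $Y$. View $f$ as a function of degree zero on the cone $\{h=0\}\subset T^*\tilde B\times\C$. As $\eta$ is a first integral of \eqref{eq:v}, so is $\eta^{-k}f$. Its restriction to the corresponding component of $\{\eta=0,\ \xi\neq 0\}=\Gamma\backslash\mathcal C$ is a nonzero first integral, homogeneous of degree $-k$. It is therefore a constant $c$, and $k=0$. The first integral $f-c$ vanishes along this component of $Y$, so the same argument forces $f-c=0$.
\end{proof}

\begin{proposition}\label{prop:sections}
The bundle $K_\F$ is nef on $Y$ and on $Y_V$. For every $k\geq 1$ one has $H^0(Y,K_\F^{\otimes k})=0$.
\end{proposition}

\begin{proof}
On $Y$ the projection to $\tilde B$ embeds $T\F$ as a subbundle of the pull-back of $T\tilde B$, whose fibres run through the null tangent lines. The invariant metric of $\mathcal D$ has nonpositive bisectional curvature. So $T^*\tilde B$ is nef, and so is the quotient $K_\F$ of its pull-back.

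On $Y_V$ we have $K_\F=\OO(Y)\otimes\Lambda$. This bundle has nonnegative degree on the curves not contained in $Y$. It is therefore nef on $Y_V$ as well.

A section of $K_\F^{\otimes k}$ on $Y$ is a $\Gamma$-invariant holomorphic function $s$, homogeneous of degree $k$, on the cone of nonzero null tangent vectors of $\mathcal D$. Let $w_0$ be the vector $\partial/\partial x_1$ at $o$. Then $\phi(g)=s(gw_0)$ is a smooth function on the compact manifold $\Gamma\backslash G$.

Let $K_l\subset G_l$ be the stabilizer of $o$, for $l=1,2$. The group $K_2$ fixes $w_0$, and $G_2w_0$ is the holomorphic curve formed by the vectors $\partial/\partial x_1$ at the points $(i,x_2)$. So for each $g$ the function $g_2\mapsto\phi(gg_2)$ is holomorphic, hence harmonic, on $G_2/K_2=\HH$.

Let $A,A'$ be an orthonormal basis of the Cartan complement of $\operatorname{Lie}K_2$ in $\operatorname{Lie}G_2$. They define volume preserving vector fields on $\Gamma\backslash G$, and harmonicity reads $(A^2+A'^2)\phi=0$. Integrating by parts, we get
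$$
\int_{\Gamma\backslash G}\bigl(|A\phi|^2+|A'\phi|^2\bigr)=0 .
$$
Since $A$ and $A'$ generate $\operatorname{Lie}G_2$, the function $\phi$ is $G_2$-invariant. By ergodicity it is constant. On the other hand $K_1$ multiplies $w_0$ by arbitrary complex numbers $\zeta$ of modulus one, and so it multiplies $\phi$ by $\zeta^k$. Hence $\phi=0$ and $s=0$.
\end{proof}

\section{Simply connected uniruled manifolds with nonsingular flows}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tilde B$ as in Proposition~\ref{prop:lattice} and put
$$
X=\begin{cases}
X_V & \text{if } n=3, \text{ with } m=2,\\
X_0 & \text{if } n=2m-2, \text{ with } m\geq 3,\\
X_0' & \text{if } n=2m-1, \text{ with } m\geq 3.
\end{cases}
$$
By Corollary~\ref{cor:descent}, $X$ is a simply connected uniruled projective manifold of dimension $n$ with a nonsingular flow. A rational first integral pulls back to one on $Y_V$, $Y$ or $Y'$, so it is constant by Proposition~\ref{prop:dynamics}.

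By Lemma~\ref{lem:quotient}, the canonical bundle of the flow on $X$ is nef, or big, if the one upstairs is. Moreover the sections of its powers pull back injectively to sections upstairs. Part (ii) now follows from Propositions~\ref{prop:dynamics} and~\ref{prop:sections}.

Let $n=3$. By Propositions~\ref{prop:conformal} and~\ref{prop:sections}, the bundle $K_\F$ is nef and big. Every section of a positive power pulls back to a section on $Y_V$ that vanishes on $Y$. So no positive power of $K_\F$ is globally generated. A nef and big line bundle has a finitely generated section ring only if it is semiample \cite[Theorem 2.3.15]{Laz}. Hence the canonical ring of $\F$ is not finitely generated.

Along a general fibre $\{\xi_1\xi_2=V\}$ of $X\to B$, the flow projects to the direction of $\xi_2\,\partial/\partial x_1+\xi_1\,\partial/\partial x_2$. This direction is not constant, so the flow does not project to $B$. Finally, a smooth projective surface birational to $B$ is simply connected and has $p_g>0$. By Brunella's classification \cite{Bru} it has no nonsingular flow.
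\end{proof}

\begin{remark}
An invariant curve of a nonsingular flow is a smooth compact leaf, on which $K_\F$ restricts to the canonical bundle. Since $K_\F$ is nef, the threefold above has no invariant rational curve, as claimed in the Introduction.
\end{remark}

\section{The rationally connected case}\label{sec:RC}

The construction links Conjecture~\ref{conj:touzet} to a question on arithmetic groups.

\begin{corollary}
Let $\tilde B=\Gamma\backslash\mathcal D$ be as in Section~\ref{sec:dynamics}. If $m=2$, assume also that $\Lambda$ has a $\sigma$-invariant section vanishing transversally. If $B=\tilde B/\sigma$ is rationally connected, then Conjecture~\ref{conj:touzet} is false. It fails in dimension three when $m=2$, and in dimension $2m-2$ when $m\geq 3$.
\end{corollary}

\begin{proof}
The manifold $X_V$, respectively $X_0$, maps onto $B$ with rationally connected general fibre. So it is rationally connected by \cite{GHS}. Its flow has no nonconstant rational first integral by Proposition~\ref{prop:dynamics}, so its leaves are not all algebraic.
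\end{proof}

We do not know whether such a lattice exists. The corollary shows that a proof of the conjecture must in particular exclude the rational connectedness of all these reflection quotients, many of which are simply connected.

\end{document}
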